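\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\comp}{\mathbf{Comp}}
\newcommand{\ra}{\rightarrow}
\newcommand{\da}{\downarrow}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{The category of 4-computads is not regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the category of $n$-computads is regular if and only if $n\leq 3$. For $n\geq 2$, each of its epimorphisms is a composite of $\lfloor n/2\rfloor$ regular ones, and no smaller number suffices. We also determine where cartesian closedness fails. In all dimensions we characterize the exponentiable maps, and prove that every cartesian closed slice is a presheaf topos. In dimension $3$ the only obstruction is an Eckmann-Hilton pair in the boundary of a generator.
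\end{abstract}

\section{Introduction}

The $2$-computads form a presheaf category, a fact due to S.H. Schanuel, see \cite{CJ}. M. Makkai and M. Zawadowski \cite{MZ} proved that the category $\comp_3$ of $3$-computads is not cartesian closed, and deduced that $\comp_n$, for $n>2$, and the category $\comp$ of all computads are not locally cartesian closed. E. Cheng \cite{C} exhibited a $3$-computad that is not exponentiable. In the positive direction, S. Henry \cite{H} proved that the computads in which no generator has an identity as its domain form a presheaf category.

We sharpen the theorem of \cite{MZ} in two ways. First, we replace the counterexamples by a classification of the exponentiable maps and of the cartesian closed slices. In arbitrary dimension it takes the form of a test, which is decidable for finite computads, and it shows that a cartesian closed slice is always a presheaf topos (Section~\ref{secexp}). For $3$-computads the answer can be read off from the boundaries of the generators (Theorem~\ref{three}).

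Second, we show that from dimension $4$ on a much weaker property fails. A locally cartesian closed category with finite limits and coequalizers is regular, and in a regular category regular epimorphisms compose. It turns out that $\comp_3$ is still regular, but that it takes exactly $\lfloor n/2\rfloor$ regular epimorphisms to build every epimorphism of $\comp_n$, and infinitely many in $\comp$ (Theorem~\ref{main}). Such decomposition numbers go back to \cite{GU}. For $n$-categories and all $n$-functors they are studied in \cite{KN}; we know of no earlier computation for computads.

\section{Computads}

A computad \cite{S} is a strict $\omega$-category obtained by freely adjoining cells, one dimension after another. As in \cite{MZ}, the generators are called {\em indets}, and the maps of computads are the $\omega$-functors that send indets to indets. An $n$-computad has no indets above dimension $n$. If $X$ is an $n$-computad, then $\comp_n\da X=\comp\da X$. In particular $\comp_n\simeq\comp\da 1_n$, where $1_n$ is terminal in $\comp_n$.

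{\em Notation.} We write $A_n$ for the $n$-cells of $A$, $|A|_n$ for its $n$-indets, $|A|$ for all its indets, and $\sk_nA$ for the subcomputad generated by the indets of dimension $\leq n$. A cell is identified with the identities on it. The domain and codomain are $d$ and $c$, and their $k$-dimensional versions are $d_k$ and $c_k$. The composite $u\circ_kv$ is defined when $c_ku=d_kv$. We write $uv$ for $u\circ_0v$ and, for $n$-cells, $u;v$ for $u\circ_{n-1}v$.

We use four standard facts, see \cite{M}, \cite{P}, \cite[1.2]{H}, and also \cite{G} for the third.

\begin{itemize}
\item[(C1)] $\comp$ is locally presentable, and the functors $|-|_n$ preserve colimits. A map is mono, epi or iso if and only if it is, respectively, injective, surjective or bijective on indets. A mono is injective on all cells.

\item[(C2)] The pullback $P$ of $f:A\ra X$ and $g:B\ra X$ is built dimension by dimension. Its $n$-indets are the tuples $(a,b,p,q)$, where $a\in|A|_n$, $b\in|B|_n$, $fa=gb$, and $p,q$ are parallel $(n-1)$-cells of $P$ lying over $(da,db)$ and $(ca,cb)$. For $n=0$ we omit $p,q$.

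\item[(C3)] The $(m+1)$-cells are the values of the well formed terms built from $(m+1)$-indets and $m$-cells. Two terms have the same value if and only if they are joined by a chain of moves between well formed terms. A move applies to a subterm an associativity, unit or interchange law, or an equation evaluating a composite of two $m$-cells.

\item[(C4)] The multiset $\lambda_n(u)$ of the $n$-indets occurring in an $n$-cell $u$ is well defined and is preserved by maps. If $n>0$ and $\lambda_n(u)=x_1+\dots+x_r$, then
\[ \lambda_{n-1}(cu)-\lambda_{n-1}(du)=\sum_{i=1}^r\big(\lambda_{n-1}(cx_i)-\lambda_{n-1}(dx_i)\big). \]
\end{itemize}

We also need Makkai's content function \cite{M}, see also \cite{F}. We include its short construction.

\begin{lemma}[Makkai]\label{content}
To every cell $u$ of a computad $A$ one can assign a finite multiset $[u]$ of indets so that $[x]=x$ for $0$-indets, $[x]=x+[dx]+[cx]$ for the other indets, and
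\[ [u\circ_kv]=[u]+[v]-[c_ku]. \]
This assignment is preserved by maps. If $u$ is not a $k$-cell, then $[u]$ properly contains both $[d_ku]$ and $[c_ku]$.
\end{lemma}

{\it Proof.}~Suppose $[-]$ is defined on $A_{n-1}$. Extend $\sk_{n-1}A$ by $n$-cells $(p,q,\mu):p\ra q$, where $p,q$ are parallel and $\mu$ is in the free abelian group on $|A|$. Let the identity on $p$ be $(p,p,[p])$, and let a composite along a $k$-cell $z$ have last coordinate $\mu+\mu'-[z]$. The displayed formula for $(n-1)$-cells shows that this is an $n$-category. Freeness now extends $[-]$ to $A_n$. The formulas determine $[-]$, so maps preserve it.

On $A_n$ the functions $[u]-[du]$ and $[u]-[cu]$ take each $\circ_k$, $k<n$, to addition. They vanish on $A_{n-1}$, and their values on $n$-indets are nonempty multisets. By induction on $n$, this gives $[u]\geq 0$ and the last claim. $~\Box$

\medskip
In particular $[u],[v]\leq[u\circ_kv]\leq[u]+[v]$. By induction on dimension and on terms, the indets in $[u]$ are those of the least subcomputad $\lk u\rk$ containing $u$. Thus a map $f$ sends $\lk u\rk$ onto $\lk fu\rk$. It follows that the pullback of a subcomputad is its inverse image on indets. The {\em size} $\|u\|$ is the number of elements of $[u]$, counted with multiplicity. Maps preserve size, and $\lk u\rk$ has at most $\|u\|$ indets.

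\section{Exponentiable maps}\label{secexp}

A map $f:A\ra X$ is {\em exponentiable} if the endofunctor $A\times_X-$ of $\comp\da X$ has a right adjoint. A {\em model} $(B,b)$ of an indet $x$ of $X$ is a computad $B$ over $X$ with an indet $b$ over $x$ such that $B=\lk b\rk$. These are the principal computads of \cite{M}, taken over $X$. Maps of models are maps over $X$ that preserve the chosen indet.

The next lemma can be seen as a version, for a single object, of the glueing criterion of \cite{CJ} on which \cite{MZ} rests.

\begin{lemma}\label{exp}
For $f:A\ra X$ the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is exponentiable.
\item[(ii)] For every indet $a$ of $A$ and every model $(B,b)$ of $fa$, exactly one indet of $A\times_XB$ lies over $(a,b)$.
\item[(iii)] For every $B\ra X$, the map $|A\times_XB|\ra|A|\times_{|X|}|B|$ is bijective.
\end{itemize}
\end{lemma}

{\it Proof.}~(i)$\Rightarrow$(ii). Let $a$ have dimension $n$. By (C2) we may assume $n>0$. Put $Y=\lk fa\rk$. Each of $B$ and $Y$ has a single indet of dimension $\geq n$. So, by (C1), the square
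\[
\begin{array}{ccc}
\sk_{n-1}B&\longrightarrow&B\\
\downarrow&&\downarrow\\
\sk_{n-1}Y&\longrightarrow&Y
\end{array}
\]
is a pushout. The functor $|A\times_X-|_n$ preserves this pushout and sends the left column to empty sets. Hence $|A\times_XB|_n\ra|A\times_XY|_n$ is a bijection. But $A\times_XY$ is the subcomputad $f^{-1}Y$ of $A$, which has exactly one indet over $a$.

(ii)$\Rightarrow$(iii). For an indet $b$ of $B$, the computad $A\times_X\lk b\rk$ is the inverse image of $\lk b\rk$ in $A\times_XB$. So the two have the same indets over $(a,b)$.

(iii)$\Rightarrow$(i). The functor $|A|\times_{|X|}|-|$ preserves colimits. As $|-|$ preserves colimits and reflects isomorphisms, $A\times_X-$ preserves colimits too. By local presentability it has a right adjoint. $~\Box$

\begin{theorem}\label{slice}
For any computad $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $\comp\da X$ is cartesian closed.
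\item[(ii)] Every indet of $X$ has an initial model.
\item[(iii)] $\comp\da X$ is a presheaf topos.
\end{itemize}
Every computad has a largest subcomputad with these properties.
\end{theorem}

{\it Proof.}~(i)$\Rightarrow$(ii). A model of $x$ has at most $\|x\|$ indets. Choose a model $(B,b)$ with as many indets as possible, and let $(B',b')$ be any model. By Lemma~\ref{exp}, there is a unique indet $p$ of $B\times_XB'$ over $(b,b')$. Then $(\lk p\rk,p)$ is a model, and the projection $\pi:\lk p\rk\ra B$ is onto. By maximality $\pi$ is an isomorphism, so there is a map of models $B\ra B'$. If $h$ is any such map, then $(1,h):B\ra B\times_XB'$ sends $b$ to $p$. Hence it lands in $\lk p\rk$ and equals $\pi^{-1}$. Thus $h$ is unique.

(ii)$\Rightarrow$(iii). This step follows Makkai's criterion for presheaf categories \cite{M}. The initial model of $x$ represents the functor sending $B\ra X$ to the set of indets of $B$ over $x$. By (C1), these functors preserve colimits and jointly reflect isomorphisms. A locally small cocomplete category with a set of such representable functors is a presheaf category \cite[Theorem 5.26]{K}.

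(iii)$\Rightarrow$(i) is clear. Finally, the models of $x$ depend only on $\lk x\rk$. So the subcomputads satisfying (ii) are closed under unions. $~\Box$

\begin{corollary}\label{dec}
It is decidable whether a map $f:A\ra X$ of finite computads is exponentiable, and whether $\comp\da X$ is cartesian closed.
\end{corollary}

{\it Proof.}~Here boundaries are given by terms. By Makkai's solution of the word problem \cite{M}, \cite{F}, one can decide whether a term over a finite computad is well formed, and whether two terms have the same value. A cell that is not an indet has the form $u\circ_kv$ with neither $u$ nor $v$ a $k$-cell. By Lemma~\ref{content}, both $u$ and $v$ have smaller size. So the cells of bounded size in a finite computad are finite in number and can be listed.

Let $N$ bound the sizes of the indets of $X$. Every indet of a computad over $X$ has size at most $N$, and every model has at most $N$ indets. Working dimension by dimension, we can therefore list the models up to isomorphism, and compute the finite computads $A\times_XB$ from (C2). Conditions (ii) of Lemma~\ref{exp} and of Theorem~\ref{slice} are then finite checks. $~\Box$

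\section{The $3$-computads}

A {\em scalar} is a $2$-cell whose domain and codomain are the identity on a $0$-cell. Two scalars $s,t$ on the same $0$-cell of $A$ are {\em twins} for $f:A\ra X$ if $s\neq t$ and $fs=ft$. A $2$-cell $z$ is a {\em factor} of a $2$-cell $u$ if $u=u';(lzr);u''$ for some $2$-cells $u',u''$ and $1$-cells $l,r$. A factor of a factor is a factor. We shall see that factors $s;t$, with $s,t$ twins, are the only obstruction to exponentiability in dimension $3$.

A {\em word} consists of a $1$-cell, its domain, and a composable sequence of {\em letters} $l_1\alpha_1r_1,\dots,l_k\alpha_kr_k$ starting from it, where the $\alpha_i$ are $2$-indets and the $l_i,r_i$ are $1$-cells. Its composite is its value, $\val(w)$. An {\em exchange} replaces two consecutive letters according to the rule
\[ (l\,\alpha\,m\,(d\beta)\,r),\ (l\,(c\alpha)\,m\,\beta\,r)\quad\longleftrightarrow\quad
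(l\,(d\alpha)\,m\,\beta\,r),\ (l\,\alpha\,m\,(c\beta)\,r). \]
It is well known that every $2$-cell is the value of a word, and that two words have the same value if and only if they are joined by a chain of exchanges, cf. \cite{DV}, \cite{P}.

The $1$-cells are paths, and maps preserve their length. This has three consequences.
\begin{itemize}
\item[(W1)] A word is determined by its domain, the indets $\alpha_i$, and the lengths of the $l_i$.
\item[(W2)] Every chain of exchanges starting at $f(w)$ lifts to one starting at $w$, since whether an exchange applies depends only on lengths.
\item[(W3)] The $1$-cells, the indets of dimension $\leq2$, and the words of $A\times_XB$ are the pairs of such things in $A$ and $B$ with the same image in $X$.
\end{itemize}
We say that $f$ {\em separates} a $2$-cell $u$ if $f$ is injective on the words with value $u$.

\begin{lemma}\label{words}
Let $f:A\ra X$ be a map of computads.
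\begin{itemize}
\item[(a)] For every $g:B\ra X$ and $n\leq3$, the map $|A\times_XB|_n\ra|A|_n\times_{|X|_n}|B|_n$ is onto.
\item[(b)] If $A$ is a $3$-computad, then $f$ is exponentiable if and only if it separates $da$ and $ca$ for every $a\in|A|_3$.
\end{itemize}
\end{lemma}

{\it Proof.}~Let $u\in A_2$ and $v\in B_2$ satisfy $fu=gv$, and fix a word $e$ for $v$. By (W2) for $f$, there is a word $w$ for $u$ with $fw=ge$. So $\val(w,e)$ is a $2$-cell of $A\times_XB$ over $(u,v)$. By (W2) for the projection to $B$, every $2$-cell over $(u,v)$ is obtained from some such $w$. Hence there is only one if $f$ separates $u$. By (W3), two $2$-cells of $A\times_XB$ are parallel as soon as their images under each projection are parallel. Now (C2) gives (a) and, with Lemma~\ref{exp}, the `if' part of (b).

Conversely, suppose that $w\neq w'$ are words for $da$ with $fw=fw'$; the case of $ca$ is symmetric. Choose a word $w''$ for $ca$. Build $B$ over $X$ by adding to $\sk_1X$ a separate copy of the $2$-indet of each letter of $fw$ and of $fw''$. This gives words $e,e''$ of $B$ over $fw,fw''$. Add also a $3$-indet $b:\val(e)\ra\val(e'')$ over $fa$.

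By (W1), the $i$-th indets of $w$ and $w'$ differ for some $i$. No indet is repeated in $e$, so the $i$-th indet of $(w,e)$ does not occur in $(w',e)$. These two words therefore have different values, both parallel to $\val(w'',e'')$. Thus there are two indets over $(a,b)$, and $f$ is not exponentiable. $~\Box$

\medskip
To decide when $f$ separates $u$ we use string diagrams \cite{JS}. Decomposing a diagram into nested components is also how A. Delpeuch and J. Vicary treat the word problem \cite{DV}. We need to follow individual nodes, so we prove what we use.

Suppose for the moment that $A$ has one $0$-cell and one $1$-indet. We draw a word in a rectangle, with one labelled node for each letter, at successively lower heights, and with descending wires. The inputs and the outputs of a node are ordered from left to right. Together with the frame of the rectangle this is a plane graph. A component $K$ that does not contain the frame is {\em floating}. The {\em island} of $K$ consists of $K$ and all the components lying in bounded faces of $K$. Two islands are disjoint or nested. Erasing from $w$ everything outside an island $S$ leaves a word $w|S$, whose value is a scalar.

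An exchange slides two nodes past each other. It is realized by an isotopy of the rectangle that fixes the frame and preserves the labels, the directions of wires, and the order of inputs and of outputs. So we can follow nodes, wires, faces and islands along a chain of exchanges. Each step either leaves $w|S$ unchanged or changes it by an exchange.

\begin{lemma}\label{islands}
Let $w$ be a word, $K$ a floating component, and $S$ its island.
\begin{itemize}
\item[(a)] $\val(w|S)$ is a factor of $\val(w)$.
\item[(b)] Let $S'$ be an island disjoint from $S$. If $S$ and $S'$ lie in the same face of each component outside $S\cup S'$, then $\val(w|S);\val(w|S')$ is a factor of $\val(w)$.
\item[(c)] If a chain of exchanges leads from $w$ to a word with the same unlabelled diagram, and carries $K$ to itself, then it fixes every node of $K$.
\end{itemize}
\end{lemma}

{\it Proof.}~We first associate a tree with $S$. Let $F$ be the union of $K$ and its bounded faces. A horizontal line meets $F$ in finitely many disjoint closed intervals, possibly points. For a node $v$ of $S$, let $I_v$ be the interval containing $v$. The remaining intervals form bands, each descending from some $I_v$ to some $I_{v'}$. The wires in a band all belong to $S$ and run side by side; call them a {\em cable}. Let $\hat v$ be $v$ whiskered by the wires that cross $I_v$. Its domain and codomain are concatenations of whole cables.

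Let $T$ be the graph with the $\hat v$ as vertices and the cables as edges. It is connected, because $F$ is. A cycle in $T$ would give a Jordan curve in $F$, made of the left edges of distinct bands and of parts of the intervals $I_v$. The complement of $F$ in the plane is connected and unbounded, so the inside of this curve lies in $F$. Some horizontal segment at a height without nodes would then join the left edges of two distinct bands within $F$, which is impossible. So $T$ is a tree.

(a) Regard the cables as single wires and the $\hat v$ as single nodes, leaving the rest of $w$ as it is. An exchange in this coarser word is a chain of exchanges in $w$. If $T$ has more than one vertex, choose a leaf. It has exactly one cable attached to it. Every node at a height between the two ends of this cable lies to its left or to its right. So we can move the leaf along the cable by exchanges, until it and its neighbour in $T$ are consecutive. Then we treat the two as one node, which removes a leaf from $T$. In the end $S$ has become one node without wires, and its value is $\val(w|S)$.

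(b) Gather $S$, and then $S'$, into nodes without wires as in (a). These two nodes lie in the same face of each of the remaining components, and hence in the same face of their union. Move the second along a path in this face to a point just below the first. Each time it passes the height of another node, the word changes by an exchange. The final word displays the required factor.

(c) The chain induces an automorphism $h$ of $K$ that preserves the order of inputs and of outputs. As $K$ is connected, a power of $h$ that fixes one node fixes all of them. So all the orbits of nodes have the same size $m$.

Let $\iota(v)$ be the number of cables entering $\hat v$. If $v$ is in $S$ but not in $K$, then $\iota(v)=1$. If $v\in K$ has inputs, then $\iota(v)-1$ is the number of corners between consecutive inputs of $v$ that lie in the unbounded face of $K$. If $v\in K$ has no inputs, then $\iota(v)$ is $0$ when the corner above $v$ lies in the unbounded face, and $1$ otherwise. Hence $\iota(hv)=\iota(v)$ on $K$. A tree has one more vertex than it has edges, so
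\[ \sum_{v\in K}(1-\iota(v))=\sum_{v\in S}(1-\iota(v))=1. \]
The left side is divisible by $m$. Thus $m=1$. $~\Box$

\begin{lemma}\label{twins}
A map $f:A\ra X$ of arbitrary computads separates $u\in A_2$ if and only if $u$ has no factor $s;t$ with $s,t$ twins for $f$.
\end{lemma}

{\it Proof.}~Suppose $u$ has such a factor. By (W2), $s$ and $t$ have words $e$ and $e'$ with $fe=fe'$, and $e\neq e'$ as $s\neq t$. By the Eckmann-Hilton argument $s;t=t;s$. Writing $e$ and $e'$ in the two possible orders gives two different words for $u$ with the same image.

For the converse we may assume that $A$ and $X$ are $2$-computads. Let $A\ra A^\flat$ identify all $0$-cells and all $1$-indets, keeping the $2$-indets distinct. Define $X^\flat$ in the same way, and let $f^\flat$ be the induced map. By (W1) and (W2), the words for $u$ correspond bijectively to the words for its image $u^\flat$, and distinct parallel $2$-cells of $A$, or of $X$, remain distinct. So a factor of $u^\flat$ made of twins lifts to such a factor of $u$. Also, $f$ separates $u$ if $f^\flat$ separates $u^\flat$. Hence we may assume that $A$ and $X$ have one $0$-cell and one $1$-indet.

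Let $u$ have no factor made of twins, and let $w,w'$ be words for $u$ with $fw=fw'$. They are two labellings of one diagram. We prove $w=w'$ by induction on the total number of nodes and wires. A chain of exchanges from $w$ to $w'$ gives a homeomorphism $h$ of the rectangle that fixes the frame and maps the diagram onto itself. The label of a node $v$ in $w$ is the label of $hv$ in $w'$.

If the whole diagram, apart from the frame, is the island of a component $K$, put $L=K$. Otherwise let $L$ be the component of the frame. Then $h$ fixes each node and wire of $L$. In the first case this follows from Lemma~\ref{islands}(c). In the second it holds because $h$ fixes the frame and preserves the order of wires at each node. So $w$ and $w'$ agree on $L$. As $h$ preserves orientation, it also maps each face of $L$ to itself.

Consider the islands that are maximal among those disjoint from $L$. They contain all the remaining nodes, they are permuted by $h$, and each is smaller than the whole diagram. Let $S'$ be one of them, and put
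\[ S=h^{-1}S',\qquad s=\val(w|S),\qquad t=\val(w|S'). \]
Restricting the chain gives $\val(w'|S')=s$. Since $f(w'|S')=f(w|S')$, we get $fs=ft$.

We claim that $s=t$. This is clear if $S=S'$. Otherwise $S$ and $S'$ lie in the same face of $L$ and, by maximality, no floating component other than $L$ encloses either of them. By Lemma~\ref{islands}(b), $s;t$ is a factor of $u$. So $s,t$ are not twins, and $s=t$.

Thus $w|S'$ and $w'|S'$ are words for $t$ with the same image. By Lemma~\ref{islands}(a), $t$ is a factor of $u$, so it has no factor made of twins. By induction $w|S'=w'|S'$. Hence $w=w'$. $~\Box$

\begin{theorem}\label{three}
\begin{itemize}
\item[(a)] A map $f$ from a $3$-computad $A$ to any computad is exponentiable if and only if no domain or codomain of a $3$-indet of $A$ has a factor $s;t$, where $s\neq t$ are scalars with $fs=ft$.
\item[(b)] For a $3$-computad $X$, the category $\comp_3\da X$ is cartesian closed, equivalently a presheaf topos, if and only if no domain or codomain of a $3$-indet of $X$ has a factor $s;s$, where $s$ is a scalar other than an identity.
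\end{itemize}
\end{theorem}

{\it Proof.}~Part (a) combines Lemmas~\ref{words} and~\ref{twins}. For (b), note that by (C4) the common image of two twins is not an identity. So if $X$ has no such factor, every map into $X$ is exponentiable by (a), and Theorem~\ref{slice} applies.

Conversely, let the boundary of a $3$-indet $x$ have such a factor $s;s$. Choose words for $dx$ and $cx$, one of which displays it. Build $B\ra X$ with a separate $2$-indet for each letter and a $3$-indet over $x$, as in the proof of Lemma~\ref{words}. The two copies of $s$ are twins in $B$, so $B\ra X$ is not exponentiable. $~\Box$

\medskip
{\em Remark.} Take one $0$-cell, two scalar $2$-indets $s,t$, and a $3$-indet with domain $s;t$. Applying (a) to the map into the terminal object of $\comp_n$, $n\geq3$, or of $\comp$, recovers the results of \cite{MZ} and \cite{C}. Applying (b) to the subcomputads of $1_3$ gives the largest class of $3$-computads, in the sense of \cite{H}, that is a presheaf category. It is larger than the class of $3$-computads covered by Henry's theorem. For instance, it allows a $3$-indet with domain $\eta;\varepsilon$, for $2$-indets $\eta:id\ra\xi$ and $\varepsilon:\xi\ra id$ and a $1$-indet $\xi$.

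\section{The counterexample}

We now turn to regularity. We first show that each regular epimorphism can be made to settle two more dimensions, and then construct a map for which one cannot do better. The first proof relabels indets of top dimension, in the spirit of \cite{B} and \cite{H}.

\begin{lemma}\label{upper}
Let $A\ra A'$ be the coequalizer of the kernel pair of $f:A\ra B$, and let $f':A'\ra B$ be the induced map. Then $f'$ is injective on indets of dimension $\leq3$. If $f$ is injective on indets of dimension $\leq m$, then $f'$ is injective on indets of dimension $\leq m+2$.
\end{lemma}

{\it Proof.}~Put $R=A\times_BA$. By (C1), it suffices to find an indet of $R$ over each pair $(a,a')$ of indets with $fa=fa'$ in the dimensions concerned. For the first claim this is Lemma~\ref{words}(a).

For the second, replace $B$ by the image of $f$, which does not change $R$. We can then identify $\sk_mA$, $\sk_mB$ and $\sk_mR$. By (C2), the $(m+1)$-indets of $R$ are all the pairs of $(m+1)$-indets of $A$ with the same image.

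Let $u,u'\in A_{m+1}$ have the same image, and choose terms $\tau,\tau'$ for them. By (C3) there is a chain of moves from $f\tau$ to $f\tau'$. No move copies or deletes an $(m+1)$-indet. Moreover, a term is well formed if and only if its image is, since this depends only on $m$-cells. So the chain lifts, and gives a term $\tau''$ for $u$ with $f\tau''=f\tau'$. Pairing the corresponding indets of $\tau''$ and $\tau'$ gives a well formed term of $R$, whose value lies over $(u,u')$.

If now $a,a'$ are $(m+2)$-indets with $fa=fa'$, we obtain cells of $R$ over $(da,da')$ and over $(ca,ca')$. They are parallel, because the projections are bijective on $m$-cells. By (C2) they define an indet over $(a,a')$. $~\Box$

\medskip
Let $A$ be the following computad. It has one $0$-cell, written $1$, and no $1$-indets. We define its other indets by recursion on $k\geq1$, together with two $2k$-cells $s^k_1,s^k_2:1\ra1$. Throughout, $i=1,2$. We begin with $2$-indets $y^1_i:1\ra1$, and put $s^1_i=y^1_i$. Given the $s^k_i$, we add $(2k+1)$-indets
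\[ a^k:1\ra s^k_1,\qquad b^k:1\ra s^k_2,\qquad p^k_i,\,q^k_i:s^k_i\ra1, \]
and form the $(2k+1)$-cells from $1$ to $1$
\[ w^k_1=(a^k;p^k_1)(b^k;q^k_2),\qquad w^k_2=(a^k;q^k_1)(b^k;p^k_2). \]
Then we add $(2k+2)$-indets
\[ y^{k+1}_i:1\ra w^k_i,\qquad z^{k+1}_i:w^k_i\ra1, \]
and put $s^{k+1}_i=y^{k+1}_i;z^{k+1}_i$.

Let $B$ be defined in the same way with all subscripts erased. By the Eckmann-Hilton argument $\circ_0$ is commutative in $B$, so
\[ (a^k;p^k)(b^k;q^k)=(a^kb^k);(p^kq^k)=(a^kb^k);(q^kp^k)=(a^k;q^k)(b^k;p^k). \]
Thus the two formulas for $w^k$ agree, and erasing subscripts defines an epimorphism $f:A\ra B$. We put $\sk_\omega A=A$.

\begin{lemma}\label{lower}
Let $2\leq n\leq\omega$, and let $\sk_nA=A^0\ra A^1\ra\dots\ra A^m$ be regular epimorphisms over $B$. If $j\leq m$, $j<k$ and $2k\leq n$, then $y^k_1$ and $y^k_2$ have different images in $A^j$.
\end{lemma}

{\it Proof.}~We use induction on $j$, the case $j=0$ being clear. Assume the claim for $j<m$, and let $k>j$ with $2k+2\leq n$. We must show that $y^{k+1}_1$ and $y^{k+1}_2$ remain different in $A^{j+1}$.

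We denote cells of $A^0$ and their images in $A^j$ by the same letters, and we drop the superscript $k$. As $A^0\ra A^j$ is onto, the induction hypothesis says that $A^j$ has exactly two indets $y_1,y_2$ over $y$, and exactly two indets $y^{k+1}_1,y^{k+1}_2$ over $y^{k+1}$. The cell $s_i$ contains just one occurrence of an indet over $y$, namely $y_i$.

Let $A^j\ra A^{j+1}$ be the coequalizer of $\pi_1,\pi_2:R\ra A^j$. These two maps agree over $B$. Suppose that the coequalizer identifies $y^{k+1}_1$ and $y^{k+1}_2$. It is computed on indets, and there is no third indet over $y^{k+1}$. So, after swapping $\pi_1$ and $\pi_2$ if necessary, some indet $\rho$ of $R$ satisfies $\pi_i\rho=y^{k+1}_i$ for $i=1,2$.

The cell $u=c\rho$ satisfies $\pi_iu=w_i$. Hence
\[ \lambda_{2k+1}(u)=\alpha+\beta+\gamma+\delta, \]
where $\alpha,\beta,\gamma,\delta$ lie over the indets $a,b,p,q$ of $B$. Comparing $w_1$ with $w_2$, we find that $(\pi_1,\pi_2)$ sends
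\[ \alpha\mapsto(a,a),\qquad\beta\mapsto(b,b),\qquad\gamma\mapsto(p_1,p_2),\qquad\delta\mapsto(q_2,q_1), \]
and therefore
\[ c\alpha\mapsto(s_1,s_1),\quad c\beta\mapsto(s_2,s_2),\quad d\gamma\mapsto(s_1,s_2),\quad d\delta\mapsto(s_2,s_1). \]

For a $2k$-cell $v$ of $R$, let $N(v)$ count the occurrences in $\lambda_{2k}(v)$ of indets that are sent to $y_1$ by both $\pi_1$ and $\pi_2$. The cell $c\alpha$ contains just one occurrence of an indet over $y$, and both maps send it to $y_1$. So $N(c\alpha)=1$. Each of $c\beta$, $d\gamma$, $d\delta$ is sent to $s_2$ by one of the two maps, so $N$ vanishes on these cells. It also vanishes on $d\alpha$, $d\beta$, $c\gamma$, $c\delta$, $du$ and $cu$, which are all sent to $1$. Now (C4) gives
\[ 0=N(cu)-N(du)=N(c\alpha)+N(c\beta)-N(d\gamma)-N(d\delta)=1, \]
a contradiction. $~\Box$

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For $2\leq n<\omega$, every epimorphism of $\comp_n$ is a composite of $\lfloor n/2\rfloor$ regular epimorphisms. Some epimorphism between finite $n$-computads is not a composite of fewer.
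\item[(b)] Every epimorphism of $\comp$ is the composite of an $\omega$-chain of regular epimorphisms. Some epimorphism is not a composite of finitely many.
\item[(c)] $\comp_n$ is regular if and only if $n\leq3$, and $\comp$ is not regular.
\end{itemize}
\end{theorem}

{\it Proof.}~Start with an epimorphism and repeat the construction of Lemma~\ref{upper}. After $k\geq1$ steps, the remaining map is onto, and it is injective on indets of dimension $\leq2k+1$. In $\comp_n$ it is therefore an isomorphism for $k=\lfloor n/2\rfloor$. In $\comp$ it becomes an isomorphism in the colimit of the chain, by (C1).

The map $f:A\ra B$ identifies $y^k_1$ and $y^k_2$ for every $k$. By Lemma~\ref{lower}, $\sk_nf$ is not a composite of fewer than $\lfloor n/2\rfloor$ regular epimorphisms, and $f$ is not a composite of finitely many. This proves (a) and (b).

For $n\leq3$, the epimorphisms of $\comp_n$ are regular by Lemma~\ref{upper}, and they are stable under pullback by Lemma~\ref{words}(a). So $\comp_n$ is regular. In $\comp_n$ for $n\geq4$, and in $\comp$, the map $\sk_4f$ is a composite of two regular epimorphisms but is not itself regular. This cannot happen in a regular category. $~\Box$

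\medskip
{\em Remark.} So $\comp_n$ is a presheaf topos for $n\leq2$, is regular but not cartesian closed for $n=3$, and is neither regular nor cartesian closed for $n\geq4$. Above dimension $3$ we have the tests of Section~\ref{secexp} for exponentiability, but no description by forbidden factors like that of Theorem~\ref{three}.

\end{document}
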